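\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\allowdisplaybreaks[1]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\PF}{PF}
\DeclareMathOperator{\unl}{unl}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\idoc}{idoc}
\DeclareMathOperator{\rlm}{rlm}
\DeclareMathOperator{\lel}{lel}
\DeclareMathOperator{\one}{ones}
\DeclareMathOperator{\fst}{fst}
\DeclareMathOperator{\nld}{nld}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\ch}{ch}
\newcommand{\uR}{\boldsymbol{u}}
\newcommand{\PR}{\mathbb P}
\newcommand{\ER}{\mathbb E}
\newcommand{\calt}{\mathcal T}
\newcommand{\cale}{\mathcal E}
\newcommand{\cala}{\mathcal A}
\newcommand{\calv}{\mathcal V}
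\newcommand{\calg}{\mathcal G}

\title{Evacuation and Joint Distributions on Parking Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{parking function} is a list of preferences with which $n$ cars fill the first $n$ spots of a one-way street. Stanley and Yin found a recurrence, shared with labelled trees, for the joint distribution of unluckiness, displacement, descents and right-to-left maxima, and a separate formula for unluckiness, leading elements and 1's. We study these six statistics together. We give an explicit formula for the five other than displacement, a closed generating function for displacement with three of the others, and the joint limit law of all six. The main tool is Sch\"utzenberger's evacuation. It gives an involution that exchanges leading elements and 1's while preserving unluckiness, descents and right-to-left maxima. We also determine all families of vector parking functions that have this symmetry.
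\end{abstract}

\maketitle

\section{Introduction}

In this paper we strengthen and combine two theorems of Stanley and Yin \cite{SY}. The first, \cite[Thm.~2.1]{SY}, says that four statistics on parking functions and four statistics on labelled trees have the same joint distribution, because their enumerators satisfy the same recurrence. The second, the ``master formula'' \cite[Thm.~4.2]{SY}, is an explicit enumerator for three statistics, and it turns out to be symmetric in two of them. Our main result, Theorem~\ref{thm:main}, is an explicit enumerator for five statistics. It contains the master formula, and it solves the recurrence when displacement is not recorded. Theorem~\ref{thm:gf} solves the recurrence when unluckiness is not recorded, and Theorem~\ref{thm:limit} gives the joint limit law of all six statistics.

We first fix the model. A one-way street has spots $1,2,3,\dots$. A \emph{preference list} is a sequence $\pi=(\pi_1,\dots,\pi_n)$ of positive integers. Cars $1,\dots,n$ arrive in this order, and car $i$ takes the first free spot $b_i\geq\pi_i$. A \emph{block} is a maximal interval of spots occupied at the end. We read the cars in a block from left to right as a word.

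Given positive integers $u_1<\dots<u_n$, let $\PF(\uR)$ be the set of lists whose increasing rearrangement satisfies $\lambda_i\leq u_i$ for all $i$. The choice $u_i=k+(i-1)r$ gives the set $\PF_n(r,k)$ of \emph{$(r,k)$-parking functions}. The classical parking functions form the set $\PF(n)=\PF_n(1,1)$, and each of them has a single block. We write $[n]=\{1,\dots,n\}$. We will use the following standard extension of Pollak's circle argument (see \cite[\S3]{SY} and \cite{WYY}).

\begin{itemize}
\item[(P)] Let $k\geq1$, $\mu\geq0$ and $N=k+\mu n$. Among the $N$ translates modulo $N$ of any element of $[N]^n$ by multiples of $(1,\dots,1)$, exactly $k$ have increasing rearrangement bounded by $(k,k+\mu,\dots,k+(n-1)\mu)$.
\end{itemize}

We next list the statistics, together with the earlier results closest to ours. The parking statistics are defined for all preference lists, and on $\PF(n)$ they agree with those of \cite{SY}.

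\begin{itemize}
\item Unluckiness: $\unl(\pi)=\#\{i: b_i\neq\pi_i\}$. Gessel and Seo \cite{GS} gave a product formula for its enumerator.

\item Displacement: $\dis(\pi)=\sum(b_i-\pi_i)$. Its generating function follows from work of Mallows and Riordan \cite{MR} and Kreweras \cite{Kr}.

\item Descents: $\idoc(\pi)$ is the total number of ascending runs in the blocks, minus $1$. On $\PF(n)$ this is the number of descents of the inverse outcome. Hopkins \cite{Ho} studied the enumerator of $(\dis,\idoc)$. Defant \cite{De} evaluated it when the displacement variable is $-1$, confirming a conjecture of Hopkins.

\item Right-to-left maxima: $\rlm(\pi)$ is the number of cars with no larger car to their right in the same block. Shin \cite{Sh} gave a product formula for the pair $(\unl,\rlm)$.

\item Leading elements and 1's: $\lel(\pi)=\#\{i:\pi_i=\pi_1\}$ and $\one(\pi)=\#\{i:\pi_i=1\}$. Wagner, Yan and Yin \cite{WYY} explained the symmetry of this pair by bijections based on breadth first search, and extended the study of the pair to $(r,k)$-parking functions. Their results concern how often spots are preferred, rather than unluckiness or the outcome.

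\item First spot: $\fst(\pi)$ is the number of cars that prefer the first spot of the block containing car $n$. On $\PF(n)$ we have $\fst=\one$.

\item Tree statistics: $\calt(n)$ is the set of trees on $\{0,1,\dots,n\}$ with root $0$. The \emph{branches} of $T\in\calt(n)$ are the components of $T-0$. For $v\in[n]$, let $\inv_T(v)$ count the descendants of $v$ smaller than $v$. Then $\inv(T)=\sum_v\inv_T(v)$, and $\nld(T)$ counts the $v$ with $\inv_T(v)>0$. The number of leaves is $\lev(T)$ and the number of branches is $\deg_T(0)$.

\item Chain length: start at the vertex $n$ of $T$, and jump repeatedly to the largest proper descendant until a leaf is reached. We write $\ch(T)$ for the number of vertices visited.
\end{itemize}

Our object of study is
$$P_{\uR}(x,y,z,w;s,t)=\sum_{\pi\in\PF(\uR)}x^{\unl(\pi)}y^{\dis(\pi)}z^{\idoc(\pi)}w^{\rlm(\pi)}s^{\lel(\pi)}t^{\fst(\pi)}.$$
We write $P_n$ for the sum over $\PF(n)$, and set $P_0=1$. In this notation \cite[Thm.~2.1]{SY} concerns $P_n(x,y,z,w;1,1)$, and \cite[Thm.~4.2]{SY} evaluates $P_n(x,1,1,1;s,t)$.

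\section{A correspondence for refined trees and parking functions}

A rooted forest on a finite set of integers is \emph{decreasing} if each vertex is larger than its children. Let $F_i$ consist of $i$ and its descendants in $F$, and put $h_i=|F_i|$. The \emph{word} of $F$ lists its trees in decreasing order of their roots, each tree being written as the word of the forest below its root, followed by the root.

This is the familiar bijection between decreasing forests and permutations: the largest letter marks the end of the first tree. In the word of $F$, the set $F_i$ forms the longest factor that ends in $i$ and has no letter larger than $i$. Hence the leaves are the first letters of the ascending runs, and the roots are the right-to-left maxima. Let $f(F)$ be the first letter of the word. It is the leaf reached from the largest vertex by always passing to the largest child.

A \emph{coloring} of a forest on $[n]$ is a map $\gamma\colon[n]\to\{1,2,\dots\}$ that is constant on each tree. It is \emph{$\uR$-admissible} if its increasing rearrangement satisfies $\gamma_{(j)}\leq u_j-j+1$ for all $j$. A \emph{pointer map} is a map $c\colon[n]\to[n]$ with $c(i)\in F_i$ for all $i$.

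\begin{lemma}\label{lem:code}
Preference lists $\pi$ of length $n$ are in bijection with triples $(F,\gamma,c)$ consisting of a decreasing forest on $[n]$, a coloring and a pointer map, in such a way that the following hold.

(a) Spot $\pi_i$ is occupied by car $c(i)$. In particular, $\unl(\pi)=\#\{i:c(i)\neq i\}$, $\lel(\pi)=|c^{-1}(1)|$ and $\fst(\pi)=|c^{-1}(f(F))|$.

(b) The forest $F$ has $\idoc(\pi)+1$ leaves and $\rlm(\pi)$ trees.

(c) The displacement $d_i=b_i-\pi_i$ is the distance from $c(i)$ to $i$ in the word of $F$. For fixed $F$, choosing $c$ is equivalent to choosing each $d_i\in\{0,\dots,h_i-1\}$.

(d) The $j$th occupied spot is $\gamma_{(j)}+j-1$, and $\pi\in\PF(\uR)$ if and only if $\gamma$ is $\uR$-admissible.
\end{lemma}

\begin{proof}
Given $(F,\gamma)$, write along the street the word of the trees of color $1$, an empty spot, the word of the trees of color $2$, an empty spot, and so on. Some of the words may be empty. Every placement of $n$ cars in distinct spots arises exactly once in this way.

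A list $\pi$ produces this placement if and only if, for each $i$, we have $\pi_i\leq b_i$ and the spots $\pi_i,\dots,b_i-1$ hold cars smaller than $i$. This says that spot $\pi_i$ holds a car $c(i)\in F_i$. The bijection, parts (a)--(c), and the first claim of (d) follow.

The set of occupied spots does not depend on the order of the cars. Parking them in increasing order of preference shows that the $j$th occupied spot is $\max_{i\leq j}(\lambda_i+j-i)$. Since $u_i+j-i\leq u_j$ for $i\le j$, these spots are bounded by $\uR$ if and only if $\lambda$ is.
\end{proof}

The relabelling in the next proof is the one used by Shin \cite{Sh}, and a similar construction is due to Knuth \cite[\S6.4]{Kn}. See \cite{KY} for the case of more spots than cars. What we add is the fifth statistic and the extension to every $\uR$.

\begin{theorem}\label{thm:trees}
For $T\in\calt(n)$, let $\chi_{\uR}(T)$ be the number of $\uR$-admissible colorings of $T-0$. Then
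$$P_{\uR}(x,y,z,w;1,t)=\sum_{T\in\calt(n)}\chi_{\uR}(T)\,x^{\nld(T)}y^{\inv(T)}z^{\lev(T)-1}w^{\deg_T(0)}t^{\ch(T)}.$$
For $(r,k)$-parking functions, put $N=k+(r-1)n$. Then $\chi_{\uR}(T)=kN^{\deg_T(0)-1}$, and
\begin{equation}\label{eq:rk}
P_{\uR}(x,y,z,w;s,t)=\frac kN\,P_n(x,y,z,Nw;s,t).
\end{equation}
\end{theorem}

\begin{proof}
Process the nonroot vertices of $T$ from the top down. At a vertex $v$ whose subtree currently has label set $L$, record the number of elements of $L$ smaller than the label of $v$. Then give $v$ the label $\max L$, and distribute the other elements of $L$ among its proper descendants without changing their relative order.

The number recorded at $v$ is $\inv_T(v)$. Each step can be undone in exactly one way from any recorded number in $\{0,\dots,|L|-1\}$. We therefore have a bijection from trees $T$ to pairs $(F,d)$ with $0\leq d_i<h_i$. It preserves the shape and the label set of each branch. Lemma~\ref{lem:code} now matches the colorings and the first four statistics.

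For the fifth, consider the path in $F$ from $n$ to $f(F)$. We have $c(i)=f(F)$ if and only if $i$ lies on this path and $d_i=h_i-1$. In $T$, the path starts at the top of the branch containing $n$, and from each vertex it moves toward the largest proper descendant. The condition $d_i=h_i-1$ says that the vertex is the largest in its subtree of $T$. The vertices of the path with this property are $n$, the largest proper descendant of $n$, and so on. There are $\ch(T)$ of them.

For $(r,k)$-parking functions, apply (P) with $\mu=r-1$ to the $N^j$ colorings with values in $[N]$ of a forest with $j$ trees. Exactly $kN^{j-1}$ are admissible. None of the six statistics depends on $\gamma$, so \eqref{eq:rk} follows.
\end{proof}

For $r=k=t=1$ we recover the equidistribution in \cite[Thm.~2.1]{SY}. We now solve the recurrence of that theorem at $x=1$, keeping the new variable $t$. Put
$$\Psi_t(\tau)=\sum_{n\geq0}\frac{\tau^n}{n!}\prod_{i=0}^{n-1}\left(\frac{z+y^i-1}{y-1}+ty^i\right).$$
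Quotients of series of this general kind occur in Gessel's work on $q$-Lagrange inversion \cite{Ge}.

\begin{theorem}\label{thm:gf}
We have
$$\sum_{n\geq1}P_n(1,y,z,w;1,t)\frac{\tau^{n-1}}{(n-1)!}
=w\left(\frac{\Psi_0(y\tau)}{\Psi_0(\tau)}\right)^{w-1}\frac{d}{d\tau}\,\frac{\Psi_t(\tau)}{\Psi_0(\tau)}.$$
\end{theorem}

\begin{proof}
Let $G_{w,t}(\tau)=\sum_{n\geq0}P_n(1,y,z,w;1,t)\tau^n/n!$ and $V_w=1-z+zG_{w,1}$. As in \cite{SY}, we split at the last car. Suppose that $n$ has $i$ proper descendants in $F$. They contribute $P_i(1,y,z,1;1,t)$, and $n$ itself contributes $w(1+y+\dots+y^{i-1}+ty^i)$. The other trees contribute $zP_{n-1-i}(1,y,z,w;1,1)$ if there are any, and $1$ otherwise. Thus
\begin{equation}\label{eq:ode}
G_{w,t}'=wH_tV_w,\qquad\text{where}\quad H_t(\tau)=\frac{G_{1,t}(y\tau)-G_{1,t}(\tau)}{y-1}+tG_{1,t}(y\tau).
\end{equation}
Taking $t=1$ gives $V_w'=zwH_1V_w$, so $V_w=V_1^w$. Hence $G_{w,t}'=wV_1^{w-1}G_{1,t}'$.

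It remains to show that $G_{1,t}=\Psi_t/\Psi_0$ and $V_1=\Psi_0(y\tau)/\Psi_0(\tau)$. Equation \eqref{eq:ode} with $w=1$ determines $G_{1,t}$ from its constant term, so it suffices to check this solution. Put $a_i=(z+y^i-1)/(y-1)$. Since $a_i+y^i=a_{i+1}$ and $z=(y-1)a_0$, we have
$$(1-z)a_0\cdots a_{n-1}+za_1\cdots a_n=y^na_0\cdots a_{n-1}.$$
This says that $1-z+z\Psi_1/\Psi_0=\Psi_0(y\tau)/\Psi_0(\tau)$. The definition of $\Psi_t$ also gives
$$\Psi_t'(\tau)=\frac{z-1}{y-1}\Psi_t(\tau)+\Bigl(t+\frac1{y-1}\Bigr)\Psi_t(y\tau).$$
Therefore
$$\left(\frac{\Psi_t}{\Psi_0}\right)'=\left(\Bigl(t+\frac1{y-1}\Bigr)\frac{\Psi_t(y\tau)}{\Psi_0(y\tau)}-\frac1{y-1}\,\frac{\Psi_t(\tau)}{\Psi_0(\tau)}\right)\frac{\Psi_0(y\tau)}{\Psi_0(\tau)},$$
which is \eqref{eq:ode} for $w=1$.
\end{proof}

\begin{corollary}
Taking $w=t=1$ and using $\Psi_0'=a_0\Psi_1$, we obtain a generating function for the polynomials of \cite{Ho,De} that count trees by inversions and leaves:
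$$\frac z{y-1}\sum_{n\geq1}P_{n-1}(1,y,z,1;1,1)\frac{\tau^n}{n!}=\log\Psi_0(\tau).$$
The case $z=1$ is the formula of Mallows and Riordan \cite{MR}.
\end{corollary}

\section{Evacuation Symmetry: Part I}

Let $F$ be a decreasing forest on a set $L$, and place a token numbered $v$ on each vertex $v$. A \emph{slide} removes the largest token. As long as the vacant vertex has children, it receives the largest token lying on one of them. The leaf left vacant at the end is deleted from the forest.

Perform $|L|$ slides. If the vertex $v$ is deleted in the $j$th slide, let $\epsilon_F(v)$ be the $j$th smallest element of $L$. Renaming each vertex $v$ as $\epsilon_F(v)$ gives a decreasing forest $F^*$. This operation is the \emph{evacuation} of a linear extension of $F$. By a theorem of Sch\"utzenberger \cite{Sc} (see \cite[Thm.~2.1]{St}), evacuation is an involution on the linear extensions of any finite poset. In our notation,
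\begin{equation}\label{eq:evac}
\epsilon_{F^*}=\epsilon_F^{-1}.
\end{equation}
The link with parking is that the first slide follows largest children, and so ends at $f(F)$.

\begin{theorem}\label{thm:inv}
There is an involution $\Phi$ on preference lists of length $n$ that exchanges $\lel$ and $\fst$, and preserves $\unl$, $\idoc$, $\rlm$, the set of occupied spots, and the multiset of multiplicities of the entries. It maps every $\PF(\uR)$ to itself. On $\PF(n)$ it exchanges $\lel$ and $\one$.
\end{theorem}

\begin{proof}
With $\epsilon=\epsilon_F$, set $\Phi(F,\gamma,c)=(F^*,\gamma\epsilon^{-1},\epsilon c\epsilon^{-1})$. This is an involution by \eqref{eq:evac}. It only renames vertices, so by Lemma~\ref{lem:code} it preserves the listed data and membership in $\PF(\uR)$. Since $\epsilon(f(F))=1$, we have
$$\lel(\Phi\pi)=|c^{-1}(f(F))|=\fst(\pi).$$
Applying this to $\Phi\pi$ gives $\fst(\Phi\pi)=\lel(\pi)$.
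\end{proof}

For example, $\pi=(4,1,5,1,1)$ parks as $24513$. Its forest consists of the paths $5,4,2$ and $3,1$, and the slides delete $2,4,1,5,3$ in this order. We get $\Phi\pi=(3,3,1,3,2)$, which parks as $35124$. Both lists have $(\unl,\idoc,\rlm)=(2,1,2)$, while $(\lel,\one)$ changes from $(1,3)$ to $(3,1)$.

\begin{remark}
Displacement cannot be added to the preserved statistics. The list $(2,1,1)$ has $(\lel,\one)=(1,2)$ and displacement $2$. The only lists in $\PF(3)$ with $(\lel,\one)=(2,1)$ are $(2,1,2)$ and $(2,2,1)$, and both have displacement $1$.
\end{remark}

By Theorem~\ref{thm:inv}, the pair $(\lel,\fst)$ is symmetric for every $\uR$. We now determine when the original pair $(\lel,\one)$ is symmetric. Besides the arithmetic progressions starting at $1$ there is one more family, whose first member is $(1,3,4,7)$.

\begin{theorem}\label{thm:class}
For positive integers $u_1<\dots<u_n$, the following are equivalent.

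(a) $\sum_{\pi\in\PF(\uR)}s^{\lel(\pi)}t^{\one(\pi)}$ is symmetric in $s$ and $t$.

(b) $\sum_{\pi\in\PF(\uR)}x^{\unl(\pi)}z^{\idoc(\pi)}w^{\rlm(\pi)}s^{\lel(\pi)}t^{\one(\pi)}$ is symmetric in $s$ and $t$.

(c) There is an integer $r\geq1$ such that either $u_i=1+(i-1)r$ for all $i$, or else $r\geq2$, $n=2m\geq4$, $u_{m+1}=mr$, and $u_i=1+(i-1)r$ for all $i\neq m+1$.
\end{theorem}

\begin{proof}
Clearly (b) implies (a). To show that (c) implies (b), give each list the weight in (b) times $z$. The factor $x^{\unl}z^{\idoc+1}w^{\rlm}$ is multiplicative over blocks. Let $R_m(s,t)$ be the total weight of $\PF(m)$, which is symmetric by Theorem~\ref{thm:inv}.

Case A: $u_i=1+(i-1)r$ for all $i$. A list with $\ell$ blocks consists of a partition of the cars into $\ell$ parts, a classical parking function on each part, and distinct colors for the parts. In an admissible coloring, one part $C$ has color $1$. Put $\nu=(r-1)n$ and $\kappa_\ell=\prod_{i=0}^{\ell-2}(\nu-i)$. We claim that for given $C$ there are $\kappa_\ell|C|/n$ admissible choices of colors.

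The claim is clear if $\ell=1$ or $r=1$. Otherwise, subtract $1$ from the colors of the remaining $n-|C|$ cars. Admissibility becomes the condition in (P) with $k=(r-1)|C|$, $\mu=r-1$ and $N=\nu$. It therefore holds for a fraction $|C|/n$ of the $\kappa_\ell$ ways to give the other parts distinct colors in $[\nu]$.

Now order the parts arbitrarily, and let their sizes be $m_1,\dots,m_\ell$. Suppose that car $1$ lies in part $i$ and that part $j$ has color $1$. The total weight of $\PF(\uR)$ is
$$\sum_{\ell\geq1}\frac{\kappa_\ell}{\ell!}\sum_{\substack{m_1+\dots+m_\ell=n\\ m_1,\dots,m_\ell\geq1}}\binom n{m_1,\dots,m_\ell}\sum_{i,j=1}^{\ell}\frac{m_im_j}{n^2}\prod_{p=1}^{\ell}R_{m_p}\bigl(s^{\delta_{pi}},t^{\delta_{pj}}\bigr),$$
where $\delta$ is the Kronecker delta. Exchanging $i$ and $j$ shows that this is symmetric.

Case B: $n=2m$ and $u_{m+1}=mr$. We obtain $\PF(\uR)$ from $\PF_n(r,1)$ by removing the lists with $\lambda_{m+1}=1+mr$. These are the shuffles of $\alpha$ and $\beta+(mr,\dots,mr)$ with $\alpha,\beta\in\PF_m(r,1)$. Since $r\geq2$, spot $mr$ stays empty, so the two groups of cars share no block. Let $S(s,t)$ be the total weight of $\PF_m(r,1)$. According to the group containing car $1$, the removed lists have total weight
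$$\binom{n-1}m\bigl(S(s,t)S(1,1)+S(1,t)S(s,1)\bigr).$$
This is symmetric by Case A.

Finally, assume (a). If $u_1>1$, then the list $\uR$ has no $1$'s, whereas $\lel$ is always positive. Thus $u_1=1$, which settles $n\leq2$. Write $v_i=u_{i+1}-1=i\rho_i$ for $1\leq i\leq n-1$. For distinct positive integers $a$ and $b$, let $M(a,b)$ count the lists in $\PF(\uR)$ with $\lel=a$ and $\one=b$. Such lists have $\pi_1\neq1$.

If $a+b=n$, then $M(a,b)=\binom{n-1}bv_b$. Hence $M(a,b)=M(b,a)$ gives
\begin{equation}\label{eq:rho1}
\rho_a=\rho_{n-a}\qquad(1\leq a\leq n-1),
\end{equation}
the case $a=n/2$ being trivial.

If $a+b=n-1$, then a value $1+p$ occurs $a$ times and a third value $1+q$ occurs once. The conditions are that either $1\leq p\leq v_b$ and $p<q\leq v_{n-1}$, or $1\leq q\leq v_b$ and $q<p\leq v_{b+1}$. Therefore
$$M(a,b)=\frac{(n-1)!}{(a-1)!\,(b-1)!}\,\rho_b\,(v_{n-1}-1+v_{b+1}-v_b).$$
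By \eqref{eq:rho1} we have $v_{b+1}=(b+1)\rho_a$ and $v_{a+1}=(a+1)\rho_b$. The equation $M(a,b)=M(b,a)$ becomes
\begin{equation}\label{eq:rho2}
(\rho_b-\rho_a)(v_{n-1}-1-v_a-v_b)=0.
\end{equation}

Let $r=v_1$. If every $\rho_i$ equals $r$, we are done. Otherwise let $m$ be least with $\rho_m\neq r$. By \eqref{eq:rho1}, we have $2\leq m\leq n/2$ and $v_{n-1}=(n-1)r$. Taking $a=m-1$ and $b=n-m$ in \eqref{eq:rho2} gives $v_b=br-1$, so $v_m=m\rho_b=mr-m/b$. This is an integer and $m\leq b$. Hence $b=m$, $n=2m$ and $u_{m+1}=mr$. All other $\rho_i$ equal $r$ by \eqref{eq:rho1}, and $u_m<u_{m+1}$ forces $r\geq2$.
\end{proof}

\section{Evacuation Symmetry: Part II}

In this section we compute $P_n(x,1,z,w;s,t)$. The answer is expressed through a deformation of the Eulerian numbers. For $X=(X_1,\dots,X_l)$, let
$$\cale_j(X;w)=\sum_{\substack{D\subseteq[l]\\|D|=j}}\ \prod_{i\in[l]\setminus D}\bigl(X_i+1+|D\cap[i-1]|\bigr)\prod_{i\in D}\bigl(w+i-1-|D\cap[i-1]|\bigr).$$
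For $X=0$ and $w=1$, this counts the permutations of $[l+1]$ with $j$ descents. The two possible factors for the index $i$ always add up to $X_i+w+i$, so
\begin{equation}\label{eq:total}
\sum_j\cale_j(X;w)=\prod_{i=1}^l(X_i+w+i).
\end{equation}
For $Y$ not depending on $w$, define an operator on polynomials in $w$ by
$$\Delta_Y\,g(w)=(w+1+Y)g(w+1)+(z-1)wg(w).$$

\begin{lemma}\label{lem:op}
We have
\begin{align*}
\Delta_{X_1}\cdots\Delta_{X_l}(1)&=\sum_j\cale_j(X;w)z^j,\\
\Delta_{X_1}\cdots\Delta_{X_l}(zw)&=\sum_j\bigl((w+l-j)z+j\bigr)\cale_j(X;w)z^j.
\end{align*}
\end{lemma}

\begin{proof}
Let $E$ be the shift $g(w)\mapsto g(w+1)$, let $B=E+z-1$, and let $W$ be multiplication by $w$. Then $\Delta_Y=YE+BW$. From $EW=WE+E$ and $BW=WB+E$ we get
\begin{equation}\label{eq:comm}
E^aB^jW=(W+a)E^aB^j+jE^{a+1}B^{j-1}.
\end{equation}
Hence
$$E^aB^j\Delta_Y=(Y+1+j)E^{a+1}B^j+(W+a)E^aB^{j+1}.$$
By induction on $l$, it follows that $\Delta_{X_1}\cdots\Delta_{X_l}=\sum_j\cale_j(X;W)E^{l-j}B^j$. Finally $E^aB^j(1)=z^j$, and \eqref{eq:comm} gives $E^aB^j(w)=(w+a)z^j+jz^{j-1}$.
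\end{proof}

We first record the entire pointer map. The same weights occur in the hook formula of F\'eray, Goulden and Lascoux \cite{FGL}, which contains the case $z=1$ of the next result.

\begin{proposition}\label{prop:pointer}
Let $x_{i,j}$ be indeterminates for $j<i$, and put $Y_i=\sum_{j<i}x_{i,j}$. Then
$$\sum_{\pi\in\PF(n)}z^{\idoc(\pi)}w^{\rlm(\pi)}\prod_{i\colon c(i)\neq i}x_{i,c(i)}=w\sum_j\cale_j(Y_n,Y_{n-1},\dots,Y_2;w)z^j.$$
\end{proposition}

\begin{proof}
On $\PF(n)$ the coloring is identically $1$. We build $(F,c)$ by adding the vertices in increasing order. Vertex $1$ contributes $w$. Suppose that there are $m\geq1$ trees when vertex $i$ is added. Its children form a subset of the $m$ roots.

If $c(i)=i$, this subset is arbitrary, and a new leaf appears exactly when it is empty. This replaces $w^m$ by $w\bigl((w+1)^m+(z-1)w^m\bigr)$. If $c(i)=j<i$, the subset must contain the root of the tree of $j$. This replaces $w^m$ by $x_{i,j}w(w+1)^{m-1}$.

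Altogether, adding vertex $i$ replaces an enumerator $wg(w)$ by $w\Delta_{Y_i}g(w)$. Now apply Lemma~\ref{lem:op}.
\end{proof}

Proposition~\ref{prop:pointer} does not record the $1$'s, because the car in spot $1$ is known only after the last vertex has been added. A second use of evacuation moves this car to the start of the construction.

\begin{theorem}\label{thm:main}
Let $n\geq2$. For $1\leq i\leq n-2$, put $X'_i=x(s+t+n-2-i)$ and $X''_i=x(st+n-1-i)$. Then
\begin{multline}\label{eq:main}
\sum_{\pi\in\PF(n)}x^{\unl(\pi)}z^{\idoc(\pi)}w^{\rlm(\pi)}s^{\lel(\pi)}t^{\one(\pi)}\\
=stw\sum_{j=0}^{n-2}z^j\Bigl(\bigl((w+n-2-j)z+j\bigr)\cale_j(X';w)+(1+xst)\,\cale_j(X'';w)\Bigr).
\end{multline}
The corresponding sum over $\PF_n(r,k)$, with $\fst$ in place of $\one$, is obtained by replacing $w$ with $Nw$ and multiplying by $k/N$, where $N=k+(r-1)n$.
\end{theorem}

\begin{proof}
Vertex $1$ is a leaf of $F$. Define $\Theta(F,c)$ by renaming the vertices $2,\dots,n$ according to $\epsilon_{F-1}$, keeping the name $1$, and carrying the pointers along. By \eqref{eq:evac}, $\Theta$ is an involution on $\PF(n)$. By Lemma~\ref{lem:code}, it preserves $\unl$, $\idoc$, $\rlm$ and $\lel$.

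The vertex renamed $2$ is $f(F-1)$. Note that the path of largest children in $F$ can enter $1$ only if $1$ is an only child. If $f(F)\neq1$, then $f(F-1)=f(F)$, which is a leaf of $F$. If $f(F)=1$, then $f(F-1)$ is the parent of $1$. Writing $\Theta\pi=(\widetilde F,\tilde c)$, we conclude that
\begin{equation}\label{eq:theta}
\one(\pi)=\begin{cases}|\tilde c^{\,-1}(2)|&\text{if $2$ is a leaf of $\widetilde F$},\\ |\tilde c^{\,-1}(1)|&\text{if $2$ is the parent of $1$ in $\widetilde F$}.\end{cases}
\end{equation}
We now sum over $(\widetilde F,\tilde c)$ as in the proof of Proposition~\ref{prop:pointer}.

Case A: $2$ is a leaf. Vertices $1$ and $2$ contribute $stzw^2$. For $i\geq3$ we take $x_{i,1}=xs$, $x_{i,2}=xt$, and $x_{i,j}=x$ otherwise. Thus $Y_i=x(s+t+i-3)=X'_{n+1-i}$, and the total is
$$stw\,\Delta_{X'_1}\cdots\Delta_{X'_{n-2}}(zw).$$

Case B: $2$ is the parent of $1$. Vertices $1$ and $2$ contribute $stw(1+xst)$. For $i\geq3$ we take $x_{i,1}=xst$, and $x_{i,j}=x$ otherwise. Thus $Y_i=x(st+i-2)=X''_{n+1-i}$, and the total is
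$$stw(1+xst)\,\Delta_{X''_1}\cdots\Delta_{X''_{n-2}}(1).$$

Lemma~\ref{lem:op} gives \eqref{eq:main}, and the last claim follows from \eqref{eq:rk}.
\end{proof}

\begin{corollary}\label{cor:product}
Taking $z=1$ in \eqref{eq:main} and using \eqref{eq:total}, we have
\begin{multline*}
P_n(x,1,1,w;s,t)=stw\Bigl((w+n-2)\prod_{i=1}^{n-2}\bigl(x(s+t+i-1)+w+n-1-i\bigr)\\
+(1+xst)\prod_{i=1}^{n-2}\bigl(x(st+i)+w+n-1-i\bigr)\Bigr).
\end{multline*}
The case $w=1$ is the master formula \cite[Thm.~4.2]{SY}. The case $s=t=1$ is the product formula of \cite{GS,Sh}.
\end{corollary}

\begin{corollary}
For $x\geq0$ and $w,s>0$, the polynomial $P_n(x,1,z,w;s,1)=P_n(x,1,z,w;1,s)$ has degree $n-1$ in $z$, and its zeros are real, negative and simple.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:pointer}, it suffices to treat $A_l(z)=\sum_j\cale_j(X_1,\dots,X_l;w)z^j$ with all $X_i\geq0$. This polynomial has degree $l$ and positive coefficients, and
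$$A_l=\bigl(X_l+1+(w+l-1)z\bigr)A_{l-1}+z(1-z)A_{l-1}'.$$
If $A_{l-1}$ has zeros $0>\zeta_1>\dots>\zeta_{l-1}$, then $A_l(\zeta_i)$ has sign $(-1)^i$. Also $A_l(0)>0$, and $A_l$ has sign $(-1)^l$ near $-\infty$. So $A_l$ has $l$ distinct negative zeros.
\end{proof}

\begin{remark}
We have not found a closed form for $P_n$ with both $x$ and $y$ free. Such a formula would include the enumerator of decreasing forests by total path length, since Lemma~\ref{lem:code} gives
$$P_n(1-1/y,y,1,1;1,1)=\sum_Fy^{\sum_i(h_i-1)}.$$
In the next section we determine the full joint distribution asymptotically.
\end{remark}

\section{Asymptotic results}

The one-dimensional limits in the next theorem are known, or follow at once from known formulas; see \cite{DH,FPV,SY}, and \cite{Re} for the leaves of a random tree. The new assertion is the joint law.

\begin{theorem}\label{thm:limit}
Let $\pi$ be uniform in $\PF(n)$. As $n\to\infty$,
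$$\left(\frac{\unl(\pi)-n/2}{\sqrt n},\ \frac{\idoc(\pi)-n/e}{\sqrt n},\ \frac{\dis(\pi)}{n^{3/2}},\ \lel(\pi)-1,\ \one(\pi)-1,\ \rlm(\pi)-1\right)$$
converges in distribution to $(G_1,G_2,A,Z_1,Z_2,Z_3)$, where $(G_1,G_2)$, $A$, $Z_1$, $Z_2$, $Z_3$ are independent. Each $Z_i$ is Poisson with mean $1$, $A$ is the area under a standard Brownian excursion, and $(G_1,G_2)$ is centered Gaussian with
$$\mathrm{Var}(G_1)=\frac16,\qquad \mathrm{Var}(G_2)=\frac{e-2}{e^2},\qquad \mathrm{Cov}(G_1,G_2)=\frac5{2e}-1.$$
\end{theorem}

\begin{proof}
We write $O_p$ and $o_p$ for estimates in probability. Let $\boldsymbol Y_n$ consist of the first two coordinates above, followed by $|c^{-1}(1)|-1$ and $|c^{-1}(2)|-1$.

\smallskip
\emph{Step 1: $\boldsymbol Y_n$ converges to $(G_1,G_2,Z_1,Z_2)$.} Proposition~\ref{prop:pointer} with $w=1$ shows that the pair $(c,\idoc)$ can be generated as follows. Start with $K_0=0$. At step $i=1,\dots,n-1$ exactly one of three things happens.
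\begin{itemize}
\item With probability $(n-i)/(n+1)$, car $n+1-i$ is unlucky and $K_i=K_{i-1}$.
\item With probability $(1+K_{i-1})/(n+1)$, it is lucky and $K_i=K_{i-1}$.
\item With probability $(i-K_{i-1})/(n+1)$, it is lucky and $K_i=K_{i-1}+1$.
\end{itemize}
Set $\idoc=K_{n-1}$. Then each unlucky car $i$ chooses $c(i)$ independently and uniformly in $[i-1]$.

Let $\xi_i$ and $\eta_i$ be the indicators of the first and third alternatives, minus their conditional probabilities. With $\theta=n/(n+1)$ we have $K_i=\theta K_{i-1}+i/(n+1)+\eta_i$. Therefore
$$K_i=i-n+n\theta^i+\sum_{j\leq i}\theta^{i-j}\eta_j,\qquad \unl=\frac{n(n-1)}{2(n+1)}+\sum_{j<n}\xi_j.$$
In particular $\mathrm{Var}(K_i)\leq n$. So the conditional probability of the third alternative is $1-e^{-i/n}+o(1)$ in $L^2$, uniformly in $i$. Divided by $n$, the conditional variances and covariance of the martingale sums $\sum\xi_j$ and $\sum\theta^{n-1-j}\eta_j$ thus converge in probability to
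\begin{gather*}
\int_0^1u(1-u)\,du=\frac16,\qquad \int_0^1e^{2u-2}e^{-u}(1-e^{-u})\,du=\frac{e-2}{e^2},\\
-\int_0^1e^{u-1}(1-u)(1-e^{-u})\,du=\frac5{2e}-1.
\end{gather*}
The increments are bounded, so the martingale central limit theorem \cite[Cor.~3.1]{HH} gives $(G_1,G_2)$.

The cars are unlucky independently, car $i$ with probability $(i-1)/(n+1)$. Summing over the unlucky cars $i\geq3$, a computation of means and variances gives $\sum(i-1)^{-1}\to1$ and $\sum(i-1)^{-2}\to0$ in probability. Also car $2$ is lucky with probability tending to $1$. Hence the conditional law of the last two coordinates of $\boldsymbol Y_n$, given the $n-1$ steps, converges in probability to that of $(Z_1,Z_2)$.

\smallskip
\emph{Step 2: adding displacement.} We use the relation between parking and empirical processes, as in \cite{CM}. Let $n$ cars park on the circle $\mathbb Z/(n+1)\mathbb Z$ with independent uniform preferences. Rotating the empty spot to $0$ gives $\pi$. For $m\leq n$, define $S_m$ on the circle by $S_m(0)=0$ and
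$$S_m(j)-S_m(j-1)=\#\{i\leq m:\text{car $i$ prefers $j$}\}-\frac m{n+1}.$$
For a function $\phi$, let $\cala(\phi)$ be its mean minus its minimum, and let $\calv(\phi)$ be its mean square deviation from its mean. If the empty spot is $0$, then exactly $S_n(j)-j/(n+1)\geq0$ cars drive from $j$ to $j+1$, for $0\leq j\leq n$. So
$$\dis(\pi)=(n+1)\cala(S_n)-n/2,$$
and by rotation this holds wherever the empty spot is.

Take $q=\lceil n^{2/3}\rceil$ and $m=n+1-q$. By Donsker's theorem for empirical processes, $S_m/\sqrt n$, rescaled to $[0,1]$, converges to a Brownian bridge $\beta$, and $\max|S_n-S_m|=O_p(\sqrt q)$. By Vervaat's theorem \cite{Ve}, $\cala(\beta)$ has the law of $A$.

After $m$ cars have parked, cut the circle just after each of the $q$ empty spots. Let $\calg$ record the multiset of the resulting segments, each with its cars and their preferences relative to its start. List the segments around the circle, starting from a uniformly chosen one. No car has passed an empty spot, so any order of the segments and any starting position determine exactly one preference list with a marked segment. Given $\calg$, the order is therefore uniformly random.

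Let $L_1,\dots,L_q$ be the lengths of the segments, and let $W_j$ be the increment of $S_m/\sqrt n$ across the first $j$ of them. Then $W_0=W_q=0$, $\max|W_j|=O_p(1)$, and
$$\frac{L_1+\dots+L_j}{n+1}-\frac jq=\frac{\sqrt n}q\,W_j.$$
So the cuts are asymptotically evenly spaced. Since $\beta$ is continuous, it follows that
$$\max_j|W_j-W_{j-1}|=o_p(1),\qquad \frac{\dis(\pi)}{n^{3/2}}=\cala(W)+o_p(1),$$
and that $\calv(W)$ converges in distribution to $\calv(\beta)$.

Put $\sigma_n^2=\sum_j(W_j-W_{j-1})^2$, which is determined by $\calg$. We have
$$\ER(W_j^2\mid\calg)=\frac{j(q-j)}{q(q-1)}\,\sigma_n^2,$$
so $\ER(\calv(W)\mid\calg)\leq\sigma_n^2$. Since $\calv(\beta)>0$ almost surely, we get $1/\sigma_n=O_p(1)$.

We now apply \cite[Thm.~24.1]{Bi}: if numbers with sum $0$, sum of squares $1$ and maximal absolute value tending to $0$ are put in uniformly random order, then their partial sum process converges to $\beta$. Thus the conditional law of $W/\sigma_n$ given $\calg$ converges in probability to the law of $\beta$. If $\sigma\in(0,\infty]$ is a subsequential limit of $\sigma_n$ in distribution, then $\calv(\beta)$ has the same law as $\sigma^2\calv(\beta)$, with $\sigma$ independent of $\beta$. Comparing the first two moments gives $\ER\sigma^2=\ER\sigma^4=1$, so $\sigma=1$. Hence the conditional law of $\cala(W)$ given $\calg$ converges in probability to the law of $A$.

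On the other hand, $\calg$ determines $c(i)$ for $i\leq m$. It also determines which $i\leq m$ are leaves of $F$, since a car is a leaf exactly when the spot preceding its own is empty as it parks. Among the other cars, the expected number of lucky ones is $O(q^2/n)=o(\sqrt n)$, and every leaf is lucky. The expected number of them with $c(i)\in\{1,2\}$ is $O(q/n)$. So $\boldsymbol Y_n$ is a function of $\calg$ up to $o_p(1)$, and $(\boldsymbol Y_n,\dis/n^{3/2})$ converges to $(G_1,G_2,Z_1,Z_2,A)$.

\smallskip
\emph{Step 3: passing to the $1$'s.} Let $H=\frac12\sum_i(h_i-1)$. Given $F$, the $d_i$ are independent and uniform by Lemma~\ref{lem:code}(c). So $\dis$ has conditional mean $H$ and conditional variance $\sum(h_i^2-1)/12\leq nH$. Chebyshev's inequality gives $\dis-H=O_p(\sqrt{nH})$. As $\dis=O_p(n^{3/2})$, we obtain $H=O_p(n^{3/2})$, and then $\dis-H=O_p(n^{5/4})$.

The involution $\Theta$ from Theorem~\ref{thm:main} preserves $H$, $\unl$, $\idoc$ and $\lel$. In particular $\dis(\pi)-\dis(\Theta\pi)=o_p(n^{3/2})$. Vertex $2$ fails to be a leaf only when car $2$ prefers the spot of car $1$ or the next spot, which has probability $2/(n+1)$. Applying Step 2 to $\Theta\pi$ and using \eqref{eq:theta}, we get the convergence of the first five coordinates in the theorem.

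\smallskip
\emph{Step 4: adding right-to-left maxima.} Let car $n$ park in spot $n-R$. For fixed $j$,
$$\PR(R=j)=\binom{n-1}j\frac{(j+1)^{j-1}(n-j)^{n-j-1}}{(n+1)^{n-1}}\longrightarrow\frac{(j+1)^{j-1}}{j!}\,e^{-j-1}.$$
These limits form the Borel distribution shifted by one, so they sum to $1$ and $R=O_p(1)$.

Condition on $R=j$ and on the classical parking function formed by the cars to the right of car $n$. This determines $\rlm(\pi)$. The cars to the left then form a uniform $\pi'\in\PF(n-1-j)$, the set of cars to the right is a uniform $j$-subset of $[n-1]$, and $\pi_n$ is uniform in $[n-j]$, all independently.

With probability $1-O(1/n)$, the lists $\pi$ and $\pi'$ have the same values of $\lel$ and $\one$. Their values of $\unl$ and $\idoc$ differ by at most $j+1$, and their displacements by at most $n+j^2$. So the first five coordinates have the same limit under each such conditioning, and they are asymptotically independent of $\rlm$. Finally, Corollary~\ref{cor:product} gives $\sum_\pi w^{\rlm(\pi)}=w(w+n)^{n-1}$, so $\rlm-1$ converges to a Poisson variable with mean $1$.
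\end{proof}

\end{document}
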